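# Symmetric measurements do not lower the nonlocality threshold of the two-qubit Werner state

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-qubit Werner state of visibility $v$ has a local hidden variable model for projective measurements exactly when $v\le 1/K_G(3)$, where $K_G(3)$ is the Grothendieck constant of order three. This threshold exceeds $0.68$. It is a long-standing question whether general measurements (POVMs) reveal nonlocality at a lower visibility. We prove that symmetric POVMs do not. The threshold remains exactly $1/K_G(3)$ when both parties may use every rank-one POVM whose symmetry group is transitive on its outcomes, together with all rank-one POVMs close to the trine or to the tetrahedral (SIC) measurement. We also prove that Grothendieck's inequality of order three extends to arbitrary POVMs with the same constant. The question for arbitrary POVMs and Bell inequalities with marginal terms remains open. Our model mixes two rounding rules, and preprocesses the vectors by random rotations so that the correlations of the mixture become linear.

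## 1. Introduction

In 1989 Werner [Wer] discovered that an entangled state can admit a classical description of all its projective measurements. The basic example is
$$
\rho_v=v\,|\psi\rangle\langle\psi|+(1-v)\frac I4,\qquad \psi=\frac{|01\rangle-|10\rangle}{\sqrt2},\qquad v\in[0,1].
$$

A *POVM* on a qubit is a finite family of positive semidefinite $2\times2$ matrices summing to $I$. Every POVM is obtained by merging outcomes of a *rank-one* POVM. The latter has the form $M_i=w_i(I+\langle x_i,\sigma\rangle)$, where $\sigma$ is the vector of Pauli matrices and
$$
x_i\in S^2,\qquad w_i>0,\qquad \sum_i w_i=1,\qquad \sum_i w_ix_i=0. \tag{1}
$$
If Alice measures $(w_i,x_i)_i$ and Bob measures $(w'_k,y_k)_k$ on $\rho_v$, the outcomes $(i,k)$ occur with probability
$$
p_v(i,k)=w_iw'_k\bigl(1-v\langle x_i,y_k\rangle\bigr). \tag{2}
$$

We call $\rho_v$ *local* for a class $\mathcal M$ of POVMs if every finite subfamily of $\mathcal M$ has a local model. This means that there are random probability vectors $A^M,B^N$, defined on a common probability space, such that $\operatorname{tr}(\rho_v\,M_i\otimes N_k)=\mathbb E[A^M_iB^N_k]$ for all $M,N$ in the subfamily. Equivalently, measurements from $\mathcal M$ violate no Bell inequality.

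Let $K_G(3)$ be the least $K$ such that every real matrix $(c_{ab})$ and all $x_a,y_b\in S^2$ satisfy
$$
\sum_{a,b}c_{ab}\langle x_a,y_b\rangle\le K\max_{\varepsilon_a,\delta_b\in\{-1,1\}}\sum_{a,b}c_{ab}\varepsilon_a\delta_b. \tag{3}
$$
Acín, Gisin and Toner [AGT] proved that $\rho_v$ is local for projective measurements if and only if
$$
v\le v_0:=1/K_G(3).
$$
It is known that $0.68<v_0<0.70$; see [HQV, DIB].

Whether this threshold persists for POVMs has remained open. There are Bell inequalities for which POVMs on a singlet outperform projective measurements [VB], so the answer is not automatic. Barrett [Bar] proved locality for all POVMs when $v\le 5/12$. Simulating noisy POVMs by projective measurements raised this to about $0.455$ [HQV]; see also [OGWA]. Zhang and Chitambar [ZC] and Renner [Ren] then reached $1/2$, which is the limit of local hidden state models. We know of no better published bound even when the only non-projective measurements allowed are the *SIC* measurements, where the $x_i$ form a regular tetrahedron. Here we determine the exact threshold for a much larger class.

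Call a rank-one POVM *homogeneous* if for any two outcomes $i,j$ there are $U\in O(3)$ and a permutation $\pi$ with $\pi(i)=j$, such that $x_{\pi(k)}=Ux_k$ and $w_{\pi(k)}=w_k$ for all $k$. Examples are projective measurements, SIC measurements, *trines* (equilateral triangles), and all rank-one POVMs that form an orbit of a finite group. Two rank-one POVMs with the same set of outcomes are *$\varepsilon$-close* if their corresponding weights and vectors are within distance $\varepsilon$.

**Theorem 1.1.** *There is $\varepsilon_0>0$ with the following property. Let $\mathcal M$ consist of the homogeneous POVMs, the rank-one POVMs that are $\varepsilon_0$-close to a trine or a SIC measurement, and all mixtures and classical post-processings of these. Then $\rho_v$ is local for $\mathcal M$ if and only if $v\le 1/K_G(3)$.*

Theorem 1.1 falls short of the full question, since $\mathcal M$ is not known to contain every POVM. Section 3 isolates what is missing.

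**Remark 1.1.** A nontrivial extremal qubit POVM has rank one and at most four outcomes [DLP]. Every such POVM with equal weights is homogeneous. For two or three outcomes this is immediate from (1). For four outcomes, $x_1+x_2=-(x_3+x_4)$ gives $\langle x_1,x_2\rangle=\langle x_3,x_4\rangle$, and similarly for the other pairings. The Gram matrix is therefore invariant under the Klein four-group. Thus Theorem 1.1 covers all extremal POVMs with equal weights, as well as a nonempty open set of extremal four-outcome POVMs.

### 1.1. A Grothendieck inequality for POVMs

Inequality (3) concerns Bell expressions without marginal terms. For such expressions no assumption on the measurements is needed.

**Theorem 1.2.** *Let $(M^a)_a$ and $(N^b)_b$ be finite families of arbitrary qubit POVMs. Let $\beta^{ab}_{ik}$ be real numbers that are centered, in the sense that*
$$
\sum_i\beta^{ab}_{ik}\operatorname{tr}M^a_i=0\quad\text{for all }a,b,k,\qquad \sum_k\beta^{ab}_{ik}\operatorname{tr}N^b_k=0\quad\text{for all }a,b,i. \tag{4}
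$$
*Then*
$$
\sum_{a,b,i,k}\beta^{ab}_{ik}\,\langle\psi|M^a_i\otimes N^b_k|\psi\rangle\ \le\ K_G(3)\max_{i(\cdot),\,k(\cdot)}\ \sum_{a,b}\beta^{ab}_{i(a)k(b)}, \tag{5}
$$
*where the maximum is over all choices of one outcome for each measurement.*

For projective measurements with outcomes $i,k\in\{-1,1\}$, condition (4) says that $\beta^{ab}_{ik}=-ik\,c_{ab}$ for some matrix $(c_{ab})$. Then (5) is exactly (3), so the constant in Theorem 1.2 is sharp.

Both theorems come from a single local model, described in Section 2. The random signs on which it is built are constructed in Section 4, and the proof of Theorem 1.1 is completed in Section 5.

## 2. Rounding by tournaments

Suppose that the hidden variable is a family of random signs. A response to a measurement splits into an even and an odd function of these signs. The odd parts should produce the term $\langle x_i,y_k\rangle$ in (2). The difficulty is that the even parts of the two parties can create unwanted correlations.

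We use two responses. The *weak* response has a constant even part, but its odd part is too small. The *strong* response has a large odd part and an uncontrolled even part. A shared coin decides which party uses which, so the even parts are uncorrelated in each branch. Gisin and Gisin [GG] exchanged asymmetric roles in this way in their model for the detection loophole.

The resulting correlations are not linear in the vectors. Preprocessing the vectors so as to cancel a nonlinearity is Krivine's idea [Kri], and it was applied to a mixture of two rounding rules in [BMMN]. Tensor powers are unavailable here, because using $K_G(3)$ requires us to stay in $\mathbb R^3$. We use random rotations instead. The factor they must produce is
$$
\kappa(s,t)=\frac{2st}{s^2+t^2}=\operatorname{sech}(\log s-\log t),\qquad s,t>0.
$$
The same kernel, realized by complex phases, appears in Haagerup's proof of the noncommutative Grothendieck inequality [Haa]; see also [NRV].

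**Proposition 2.1.** *Let $\mathcal A,\mathcal B\subseteq S^2\times(0,\infty)$ be finite sets, each closed under $(x,s)\mapsto(-x,s)$. There are random functions $f:\mathcal A\to\{-1,1\}$ and $g:\mathcal B\to\{-1,1\}$ with the following properties.*

**(a)** *We have $f(-x,s)=-f(x,s)$ and $g(-y,t)=-g(y,t)$, and $(-f,-g)$ has the same law as $(f,g)$.*

**(b)** *For all $(x,s)\in\mathcal A$ and $(y,t)\in\mathcal B$,*
$$
\mathbb E\,[f(x,s)g(y,t)]=-v_0\,\kappa(s,t)\langle x,y\rangle .
$$

**(c)** *If $U\in O(3)$ and both $(x_r,s_r)_r$ and $(Ux_r,s_r)_r$ are tuples in $\mathcal A$, then $(f(x_r,s_r))_r$ and $(f(Ux_r,s_r))_r$ have the same law. The same holds for $g$.*

We postpone the proof to Section 4. Given finitely many rank-one POVMs for each party, the model has three steps.

**Step 1 (the tournaments).** For each POVM $(w_i,x_i)_i$ of Alice, put
$$
s_{ij}=\frac{|x_i-x_j|}{2},\qquad e_{ij}=\frac{x_i-x_j}{|x_i-x_j|},\qquad f_{ij}=f(e_{ij},s_{ij}).
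$$
When $x_i=x_j$, set $e_{ij}=0$ and $f_{ij}=0$. Then $f_{ji}=-f_{ij}$, and (1) gives
$$
2\sum_jw_js_{ij}e_{ij}=x_i,\qquad 2\sum_jw_js_{ij}^2=\sum_jw_j\bigl(1-\langle x_i,x_j\rangle\bigr)=1. \tag{6}
$$
For each POVM $(w'_k,y_k)_k$ of Bob, define $t_{kl}$, $e'_{kl}$ and $g_{kl}$ in the same way. We apply Proposition 2.1 once, to any sets $\mathcal A,\mathcal B$ containing all the points that occur.

**Step 2 (the two responses).** Alice's weak response is
$$
W_i=2w_i\sum_jw_js_{ij}^2(1+f_{ij})\overset{(6)}{=}w_i+2w_i\sum_jw_js_{ij}^2f_{ij}. \tag{7}
$$
For her strong response, fix a deterministic probability vector $(\theta_i)_i$, which may depend on her POVM, and put
$$
O_i=2w_i\sum_jw_jf_{ij},\qquad S_i=O_i+|O_i|+\theta_i\Bigl(1-\sum_j|O_j|\Bigr). \tag{8}
$$
Bob's $W'_k$, $O'_k$ and $S'_k$ are defined likewise.

**Step 3 (the coin).** A shared fair coin is tossed, independently of $(f,g)$. On heads Alice responds according to $S$ and Bob according to $W'$. On tails they use $W$ and $S'$.

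**Lemma 2.2.** *We always have $\sum_i|O_i|\le1$, and both $W$ and $S$ are probability vectors.*

*Proof.* The first expression in (7) is nonnegative. The second sums to $1$ by antisymmetry of $f_{ij}$. Antisymmetry also gives $\sum_iO_i=0$. Let $J=\{i:O_i>0\}$ and $\mu=\sum_{i\in J}w_i$. In $\sum_{i\in J}O_i$ the pairs inside $J$ cancel, so
$$
\sum_i|O_i|=2\sum_{i\in J}O_i=4\sum_{i\in J,\ j\notin J}w_iw_jf_{ij}\le4\mu(1-\mu)\le1 .
$$
Hence $S_i\ge0$ and $\sum_iS_i=1$. ∎

**Theorem 2.3.** *Let $m_i=\mathbb E S_i$ and $m'_k=\mathbb E S'_k$. The model produces the outcomes $(i,k)$ with probability*
$$
q(i,k)=p_{v_0}(i,k)+\tfrac12(m_i-w_i)w'_k+\tfrac12w_i(m'_k-w'_k). \tag{9}
$$

*Proof.* Under $(f,g)\mapsto(-f,-g)$, the variables $O_i$ and $W'_k-w'_k$ change sign, while $S_i-O_i$ is unchanged. By Proposition 2.1(a) and (b),
$$
\begin{aligned}
\mathbb E[S_iW'_k]&=m_iw'_k+\mathbb E\bigl[O_i(W'_k-w'_k)\bigr]\\
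&=m_iw'_k-4v_0w_iw'_k\sum_{j,l}w_jw'_l\,t_{kl}^2\,\kappa(s_{ij},t_{kl})\langle e_{ij},e'_{kl}\rangle ,
\end{aligned}
$$
where terms with $s_{ij}t_{kl}=0$ are omitted. The formula for $\mathbb E[W_iS'_k]$ is the same, with $w_im'_k$ in place of $m_iw'_k$ and $s_{ij}^2$ in place of $t_{kl}^2$. Since $\frac12(s^2+t^2)\kappa(s,t)=st$, averaging the two formulas gives
$$
q(i,k)=\frac{m_iw'_k+w_im'_k}{2}-v_0w_iw'_k\Bigl\langle 2\sum_jw_js_{ij}e_{ij},\ 2\sum_lw'_lt_{kl}e'_{kl}\Bigr\rangle .
$$
By (6) the inner product equals $\langle x_i,y_k\rangle$. Comparing with (2) yields (9). ∎

*Proof of Theorem 1.2.* Discard zero effects, split each remaining effect into rank-one pieces, and give each piece the coefficients of its parent. This preserves (4) and the left side of (5), and does not increase the right side. We may therefore assume that all the POVMs have rank one.

By (4), any array of the form $w_ih_k$ or $h_iw'_k$ pairs to zero with $\beta^{ab}$. Hence (2) and (9) give
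$$
\sum_{a,b,i,k}\beta^{ab}_{ik}\,q^{ab}(i,k)=v_0\sum_{a,b,i,k}\beta^{ab}_{ik}\,p_1^{ab}(i,k).
$$
Since $q$ comes from a local model, the left side is at most the maximum in (5). ∎

**Corollary 2.4.** *Suppose that for every POVM used,*
$$
\mathbb E|O_i|\le w_i\quad\text{for all }i,\qquad \mathbb E|O'_k|\le w'_k\quad\text{for all }k. \tag{10}
$$
*Then the vectors $\theta$ can be chosen so that $q=p_{v_0}$.*

*Proof.* Write $r_i=\mathbb E|O_i|$ and $r=\sum_ir_i$, so that $m_i=r_i+\theta_i(1-r)$. If $r=1$, then (10) forces $r_i=w_i$ for every $i$. Otherwise take $\theta_i=(w_i-r_i)/(1-r)$. In both cases $m=w$. Do the same for Bob and apply (9). ∎

## 3. The marginals and directions for future research

By (9), the only error of the model for arbitrary POVMs is a shift of each party's marginal, depending on that party's measurement alone. Condition (10), which removes the shift, reads
$$
\mathbb E\Bigl|\sum_jw_jf_{ij}\Bigr|\le\frac12 . \tag{11}
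$$
Lemma 2.2 shows that (11) always holds on average over $i$, with weights $w_i$. We do not expect it to hold for every outcome of every POVM.

There is, however, freedom that we have not used. The proof of Theorem 2.3 works for any decomposition $w_ix_i=\sum_j\sqrt{a_{ij}b_{ij}}\,e_{ij}$ with antisymmetric unit vectors $e_{ij}$ and symmetric nonnegative weights $a_{ij},b_{ij}$. The weak weights must satisfy $\sum_ja_{ij}\le w_i$, and every cut of the strong weights $b_{ij}$ must have weight at most $1/2$. One then takes $s_{ij}=\sqrt{a_{ij}/b_{ij}}$.

**Question 3.1.** Does every qubit POVM have such a decomposition for which (10) holds?

A positive answer would show that $1/K_G(3)$ is the threshold for all POVMs. By [DLP], it suffices to treat rank-one POVMs with three or four outcomes.

## 4. Random rotations and the proof of Proposition 2.1

**Lemma 4.1.** *For every finite set $T\subseteq(0,\infty)$ there are jointly distributed random rotations $(R_s)_{s\in T}$ in $SO(3)$ such that*
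$$
\mathbb E\,[R_s^{\mathsf T}R_t]=\kappa(s,t)\,I\qquad(s,t\in T).
$$

*Proof.* Let $\mathcal C$ be the set of kernels $h:T\times T\to\mathbb R$ for which some random rotations satisfy $\mathbb E[R_s^{\mathsf T}R_t]=h(s,t)I$.

If $Q$ is Haar distributed on $SO(3)$, then $\mathbb E[Q^{\mathsf T}XQ]=\frac13(\operatorname{tr}X)I$ for every $3\times 3$ matrix $X$. Replacing $R_s$ by $R_sQ$, with $Q$ independent, shows that $\mathcal C$ is the convex hull of the kernels $\frac13\operatorname{tr}(R_s^{\mathsf T}R_t)$ with deterministic $R_s$. In particular, $\mathcal C$ is convex and compact.

The set $\mathcal C$ is also closed under pointwise products. Indeed, if independent families $R$ and $R'$ realize $h$ and $h'$, then
$$
\mathbb E\bigl[(R_sR'_s)^{\mathsf T}R_tR'_t\bigr]=h(s,t)\,\mathbb E\bigl[R_s'^{\mathsf T}R'_t\bigr]=h(s,t)h'(s,t)I .
$$

Write $\Delta=\log s-\log t$. Taking $R_s$ to be the rotation by the angle $\alpha\log s$ about a fixed axis gives $\frac13(1+2\cos\alpha\Delta)\in\mathcal C$ for every $\alpha\in\mathbb R$. Hence, for every $c\ge0$,
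$$
e^{-c\Delta^2}=\lim_{n\to\infty}\left(\frac{1+2\cos\bigl(\Delta\sqrt{3c/n}\bigr)}{3}\right)^{n}\in\mathcal C .
$$
By convexity and compactness, $(1+c\Delta^2)^{-1}=\int_0^\infty e^{-u}e^{-cu\Delta^2}\,du$ also lies in $\mathcal C$. The product formula for the hyperbolic cosine now gives
$$
\kappa(s,t)=\operatorname{sech}\Delta=\prod_{n=0}^\infty\Bigl(1+\frac{4\Delta^2}{\pi^2(2n+1)^2}\Bigr)^{-1}\in\mathcal C. \qquad∎
$$

*Proof of Proposition 2.1.* The possible laws of $(f,g)$ form a finite-dimensional simplex, and (a) and (c) are closed conditions. It therefore suffices, for each $\eta>0$, to satisfy (a) and (c) exactly and (b) up to an error of $2\eta$.

Choose pairwise nonparallel $z_1,\dots,z_n\in S^2$ such that every unit vector is within distance $\eta$ of some $\pm z_a$. By (3) and the separation theorem, the matrix $(v_0\langle z_a,-z_b\rangle)_{a,b}$ is a convex combination of matrices $(\varepsilon_a\delta_b)_{a,b}$. So there are random signs with
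$$
\mathbb E[\varepsilon_a\delta_b]=-v_0\langle z_a,z_b\rangle .
$$
After multiplying all of them by one independent uniform sign, we may assume that their joint law is symmetric.

Every $x\in S^2$ outside a finite union of great circles has a unique nearest point of the form $\tau z_a$ with $\tau\in\{-1,1\}$. For such $x$ put $F(x)=\tau\varepsilon_a$ and $G(x)=\tau\delta_a$. These functions are odd, and
$$
\bigl|\mathbb E[F(x)G(y)]+v_0\langle x,y\rangle\bigr|\le2\eta. \tag{12}
$$

Let $T$ be the set of second coordinates occurring in $\mathcal A\cup\mathcal B$. Take $(R_s)_{s\in T}$ from Lemma 4.1 and a Haar distributed $Q\in SO(3)$, with $(R_s)_s$, $Q$ and $(\varepsilon,\delta)$ independent. Define
$$
f(x,s)=F(R_sQx),\qquad g(y,t)=G(R_tQy).
$$
Each argument is uniformly distributed on $S^2$, so $f$ and $g$ are defined almost surely.

Property (a) holds by construction. Lemma 4.1 gives $\mathbb E\langle R_sQx,R_tQy\rangle=\kappa(s,t)\langle x,y\rangle$, so (12) yields (b) up to $2\eta$. For $U\in SO(3)$, property (c) holds because $QU$ has the same law as $Q$. If $\det U=-1$, apply this to $-U\in SO(3)$ and use (a). ∎

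## 5. Proof of Theorem 1.1

Projective measurements belong to $\mathcal M$. By [AGT], $\rho_v$ is therefore not local for $\mathcal M$ when $v>v_0$.

For the converse it suffices to treat $v=v_0$, since for smaller $v$ the distribution $p_v$ is a mixture of $p_{v_0}$ and the product distribution $p_0$. Each party can carry out mixing and post-processing privately. By Corollary 2.4, it remains to verify (10) for a finite family of POVMs, each of which is homogeneous or $\varepsilon_0$-close to a trine or a SIC measurement. We do so for Alice; the argument for Bob is identical.

**Homogeneous POVMs.** If there are $n$ outcomes, then $w_i=1/n$ for all $i$. Given two outcomes $i$ and $j$, take $U$ and $\pi$ as in the definition of homogeneity. Then $e_{j\pi(k)}=Ue_{ik}$ and $s_{j\pi(k)}=s_{ik}$ for all $k$. By Proposition 2.1(c), $O_i$ and $O_j$ have the same law. Lemma 2.2 now gives
$$
\mathbb E|O_i|=\frac1n\,\mathbb E\sum_j|O_j|\le\frac1n=w_i .
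$$

**POVMs close to a trine or a SIC measurement.** Here $o(1)$ denotes a quantity that tends to $0$ with $\varepsilon_0$, uniformly over the POVM and over the finite family. For distinct outcomes $i,j,k$, put
$$
D=e_{ij}-\kappa(s_{ij},s_{ik})\,e_{ik}.
$$
For an exact trine or SIC measurement, $s_{ij}=s_{ik}$ and the angle between $e_{ij}$ and $e_{ik}$ is $\pi/3$. Thus $|D|=1+o(1)$.

Let $y=-D/|D|$. We include the finitely many points $(\pm y,s_{ij})$ arising in this way in $\mathcal B$, and the corresponding points for Bob's POVMs in $\mathcal A$. Proposition 2.1(b) gives
$$
2\Pr[f_{ij}\ne f_{ik}]\ \ge\ \mathbb E\bigl[(f_{ij}-f_{ik})\,g(y,s_{ij})\bigr]=v_0|D|=v_0+o(1). \tag{13}
$$

With three outcomes, each weight is $1/3+o(1)$, and $|f_{ij}+f_{ik}|=2-2\cdot\mathbf 1_{\{f_{ij}\ne f_{ik}\}}$. By (8) and (13),
$$
\mathbb E|O_i|\le\frac29\,(2-v_0)+o(1).
$$
With four outcomes, each weight is $1/4+o(1)$. The absolute value of a sum of three signs equals $3$ minus the number of unequal pairs among them, so
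$$
\mathbb E|O_i|\le\frac18\Bigl(3-\frac32v_0\Bigr)+o(1).
$$

Finally, $v_0>0.68$ by [HQV]. The two main terms are therefore less than $0.294<1/3$ and $0.2475<1/4$, respectively. Hence (10) holds once $\varepsilon_0$ is a sufficiently small absolute constant. ∎
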